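\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\begin{document}
\begin{titlepage}
\title{Classification and General Solution of the Quadratically Integrable
Einstein-Majorana Fermion-Scalar Field Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent We determine all scalar potentials and fermion mass functions for
which the flat Robertson-Walker equations have a first integral at most
quadratic in the velocities. There are five families and three exceptional
models, and we give the general solution of each by quadratures. When the
potential is a nonzero constant, we also show that a positive nondegenerate
minimum of the mass excludes polynomial integrals of every degree.
\end{abstract}
\end{titlepage}

\section{Introduction}

Dark energy may be tied to the neutrino sector through a scalar field that
controls the neutrino mass \cite{FNW}. A similar coupling has been proposed
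for dark matter \cite{FP}. Once the particles are non-relativistic, the
expansion in such a model is governed by two functions, the potential
$V(\phi)$ and the mass $M(\phi)$. Balantekin and Dereli \cite{BD} derived the
equations for a Majorana field and found an exact solution with constant $V$.
They assumed that the scale factor is an exponential of $\phi$, which forces
$M$ to be a sum of two exponentials. Their method gives one trajectory of that
model. It leaves open which models can be solved for arbitrary initial data.

More is known without matter. Fr\'e, Sagnotti and Sorin \cite{FSS} constructed
families of integrable potentials. Sokolov and Sorin \cite{SS}, whose work is
the closest to ours, found all potentials that have a quadratic integral on
the Friedmann constraint. Integrable potentials are also known for dust of
constant mass \cite{PTB,FGP}, and for Brans-Dicke theory with dust \cite{PBB},
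where the Einstein-frame mass is one exponential. Further couplings have been
selected by Noether point symmetries \cite{PLC,P23} and by maps to the
uncoupled model \cite{P25}. These studies with matter restrict either the mass
function or the type of symmetry. To our knowledge there is no classification
in which both functions are free. The proof in \cite{SS} does not extend to
this case, because it relies on a scaling symmetry that the matter term breaks.

In this paper we give that classification and solve every model in it
(Theorem 1). In five families, $V$ and $M$ are matched copies of the shapes
found in \cite{FSS,SS}. Three further models have integrals that do not scale
homogeneously. For constant $V$ we also obtain an obstruction to integrals of
arbitrary degree (Theorem 2), which applies to the mass function of \cite{BD}.

Section 2 sets up the equations. Section 3 lists the models and solves them,
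and Section 4 proves that the list is complete. Section 5 treats a constant
potential, and Section 6 contains our conclusions.

\section{The Cosmological Model}

We use the Lagrangian and conventions of \cite{BD},
\begin{equation}
{\cal L}=\frac{1}{2\kappa}{\cal R}*1-\frac12 d\phi\wedge *d\phi+V(\phi)*1
+i\bar\psi(\gamma\wedge *\nabla)\psi-iM(\phi)\bar\psi\psi*1 ,
\end{equation}
in which the potential energy density is $-V$. The metric is
$-dt^2+R(t)^2d\vec x^{\,2}$, the scalar field depends only on $t$, and
$\psi=(h_1(t)+h_2(t)\gamma_0)\chi$ with $\chi$ a constant spinor. The reduced
Dirac equation of \cite{BD} has the general solution
\begin{equation}\label{dirac}
h_1+ih_2={\rm const}\times R^{-3/2}\exp\Big(i\int M\,dt\Big).
\end{equation}
With $H=\dot R/R$ and $n$ the conserved fermion number, the other equations are
\begin{equation}\label{frw}
\frac{3H^2}{\kappa}=\frac{\dot\phi^2}{2}-V+\frac{nM}{R^3},\qquad
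\frac{2\dot H}{\kappa}=-\dot\phi^2-\frac{nM}{R^3},\qquad
\ddot\phi+3H\dot\phi=V'-\frac{nM'}{R^3}.
\end{equation}
All our results concern (\ref{frw}), so they hold for any dust whose particle
mass is $M(\phi)$. A prime always denotes the derivative of a function with
respect to its argument.

We introduce
\begin{equation}
\tau=3\ln R,\quad z=\sqrt{3\kappa/2}\;\phi,\quad
\xi=\tau+z,\quad \eta=\tau-z,\quad x=e^\xi,\quad y=e^\eta ,
\end{equation}
and
\begin{equation}
U_2(z)=-3\kappa V,\qquad U_1(z)=3\kappa nM,\qquad
F_k=e^{k\tau}U_k(z),\qquad F=F_1+F_2 .
\end{equation}
In the time $\sigma$ defined by $dt=R^3d\sigma$, Eqs.\ (\ref{frw}) become
\begin{equation}\label{eom}
\xi_{\sigma\sigma}=F_\eta,\qquad \eta_{\sigma\sigma}=F_\xi,\qquad
\xi_\sigma\eta_\sigma=F .
\end{equation}
We assume that $U_1$ and $U_2$ are real analytic on an interval and are not
both identically zero.

By an \emph{integral} we mean a polynomial in $\xi_\sigma,\eta_\sigma$ that is
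conserved by (\ref{eom}) and is not constant on the constraint surface
$\xi_\sigma\eta_\sigma=F$. Its coefficients are smooth functions of
$(\xi,\eta)$ on some rectangle where $F\neq0$. The rectangle may be
arbitrarily small.

\medskip
\noindent{\bf Remark: 1} The definition does not depend on the choice of
lapse. It includes integrals that are conserved only by virtue of the
constraint.

\noindent{\bf Remark: 2} By time reversal, the parts of an integral that are
even and odd in the velocities are conserved separately. The square of an odd
integral is an even one, so it suffices to study even integrals.

\noindent{\bf Remark: 3} Using the constraint, an even integral of degree two
can be written as $A\eta_\sigma^2+B\xi_\sigma^2-\Phi$. It is conserved if and
only if $A=A(\xi)$, $B=B(\eta)$, $\Phi_\eta=2AF_\xi+A'F$ and
$\Phi_\xi=2BF_\eta+B'F$. Hence an integral of degree at most two exists exactly
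when there is a pair $(A,B)\neq(0,0)$ with
\begin{equation}\label{master}
D_AF=D_BF,\qquad
D_A=2A\partial_\xi^2+3A'\partial_\xi+A'',\quad
D_B=2B\partial_\eta^2+3B'\partial_\eta+B'' .
\end{equation}
This is the classical condition for the metric $F\,d\xi\,d\eta$ to have a
Killing tensor \cite{RU}.

\section{The Exact Solutions}

\noindent{\bf Theorem 1.} {\it Eqs.\ (\ref{frw}) have an integral of degree at
most two if and only if, after a change $z\to\pm z+{\rm const}$, the pair
$(U_1,U_2)$ belongs to one of the families
\begin{align*}
{\rm I.}\quad &U_k=c_k(\cosh sz)^{\nu_k}+d_k|\sinh sz|^{\nu_k},\\
{\rm II.}\quad &U_k={\rm Re}\,\big[(c_k-id_k)(e^{sz}+ie^{-sz})^{\nu_k}\big],\\
{\rm III.}\quad &U_k=e^{-kz}(c_ke^{2sz}+d_ke^{4sz}),
 \quad\text{or its limit}\quad {\rm III}_0.\ \ U_k=e^{-kz}(c_k+d_kz),\\
{\rm IV.}\quad &U_k=c_ke^{k\gamma z}+d_ke^{kz/\gamma},\qquad\gamma\neq0,\pm1,\\
{\rm V.}\quad &U_k={\rm Re}\,\big[(c_k-id_k)\exp(ke^{i\theta}z)\big],
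 \qquad 0<\theta<\pi,
\end{align*}
or is one of the exceptional models
\begin{align*}
{\rm VI.}\quad &U_2=c\,e^{7z/4}, & U_1&=d\,e^{z/4},\\
{\rm VII.}\quad &U_2=c/\sinh^4z, & U_1&=d\cosh z/\sinh^4z,\\
{\rm VIII.}\quad &U_2=c/\cosh^4z, & U_1&=d\sinh z/\cosh^4z .
\end{align*}
All constants are real, $cd\neq0$, $s\neq0$ and $\nu_k=k/s-2$. The parameter
$s$, $\gamma$ or $\theta$ is the same for $k=1$ and $k=2$. If $\nu_k=0$, that
$U_k$ is replaced by $c_k+d_k\ln|\tanh sz|$ in {\rm I} and by
$c_k+d_k\arctan e^{-2sz}$ in {\rm II}. In every case the general solution is
given by quadratures.}

\medskip
We solve the models here and prove completeness in Section 4. Take new
coordinates $X(\xi)$, $Y(\eta)$, and put
\begin{equation}
G=\frac{F}{X'Y'},\qquad d\lambda=X'Y'\,d\sigma .
\end{equation}
Since $X_\lambda=\xi_\sigma/Y'$ and $Y_\lambda=\eta_\sigma/X'$, Eqs.\
(\ref{eom}) keep their form:
\begin{equation}\label{eomG}
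X_{\lambda\lambda}=G_Y,\qquad Y_{\lambda\lambda}=G_X,\qquad
X_\lambda Y_\lambda=G .
\end{equation}
Write $P=(X+Y)/2$, $Q=(X-Y)/2$ and $Z=X+iY$. These equations separate for the
three standard normal forms \cite{RU,BMP}. In each, $E$ and $E_1$ denote real
integration constants.

(a) If $G=f(P)+g(Q)$, then $P_{\lambda\lambda}=f'/2$ and
$Q_{\lambda\lambda}=-g'/2$. With the constraint this gives
\begin{equation}\label{qa}
P_\lambda^2=E+f(P),\qquad Q_\lambda^2=E-g(Q).
\end{equation}

(b) If $G={\rm Re}\,f(Z)$ with $f$ holomorphic, then
$Z_{\lambda\lambda}=if'$, and
\begin{equation}\label{qb}
Z_\lambda^2=E+2if(Z).
\end{equation}
The imaginary part of (\ref{qb}) is the constraint.

(c) If $G=f(Y)+Xg(Y)$, then $Y_{\lambda\lambda}=g$, and the constraint is a
linear equation for $X(Y)$. Thus
\begin{equation}\label{qc}
Y_\lambda^2=\Delta(Y)\equiv E+2\int g\,dY,\qquad
X=\sqrt\Delta\,\Big(E_1+\int f\,\Delta^{-3/2}\,dY\Big).
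\end{equation}

In each case $E$ is an integral of degree two. Solutions on which one of the
separated coordinates is constant can be read off from (\ref{eomG}). The
physical variables follow from
\begin{equation}
R^6=xy,\qquad e^{2z}=x/y,\qquad t=\int\frac{R^3\,d\lambda}{X'Y'},
\end{equation}
and the spinor from (\ref{dirac}).

It remains to bring each model to a normal form. Substitution gives the
following table, where the sums run over $k=1,2$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l|l|c}
 & X & Y & G & \text{form}\\ \hline
{\rm I} & x^s & y^s & s^{-2}\sum(c_kP^{\nu_k}+d_k|Q|^{\nu_k}) & {\rm (a)}\\
{\rm II} & x^s & y^s & s^{-2}\,{\rm Re}\sum(c_k-id_k)Z^{\nu_k} & {\rm (b)}\\
{\rm III} & x^s & \eta & s^{-1}\sum(c_ke^{(k-s)Y}+d_kXe^{(k-2s)Y}) & {\rm (c)}\\
{\rm III}_0 & \xi & \eta & \sum e^{kY}\big(c_k+\tfrac12d_k(X-Y)\big) & {\rm (c)}\\
{\rm IV} & (1+\gamma)\xi & (1-\gamma)\eta &
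 (1-\gamma^2)^{-1}\sum(c_ke^{kP}+d_ke^{kQ/\gamma}) & {\rm (a)}\\
{\rm V} & \xi\cos\frac\theta2 & -\eta\sin\frac\theta2 &
 -\frac{2}{\sin\theta}\,{\rm Re}\sum(c_k-id_k)\exp(ke^{i\theta/2}Z) & {\rm (b)}
\end{array}
\]
If $\nu_k=0$, the $k$-th term is $c_k+d_k(\ln|Q|-\ln P)$ in I and
$c_k-id_k\ln Z$ in II.

For model VI we have $F=c\,x^{15/8}y^{1/8}+d\,x^{5/8}y^{3/8}$. With
$X=|c|^{1/2}x^{5/8}$ and $Y=|d|^{1/2}y^{1/8}$,
\begin{equation}
G=\frac{64}{5\sqrt{|cd|}}\,\big(X^2\,{\rm sgn}\,c+Y^2\,{\rm sgn}\,d\big).
\end{equation}
This is a multiple of $P^2+Q^2$ or of ${\rm Re}\,Z^2$, and the equations of
motion are linear.

For VII put $\epsilon=1$, and for VIII put $\epsilon=-1$. In terms of
$u=\epsilon/x+c/d$ and $v=1/y+c/d$,
\begin{equation}
F\,d\xi\,d\eta
=\frac{8x^2y^2\,[\,2cxy+d\,(x+\epsilon y)\,]}{(x-\epsilon y)^4}\,d\xi\,d\eta
=8\epsilon d\;\frac{u+v}{(u-v)^4}\;du\,dv .
\end{equation}
Taking $X=|u|^{1/2}$, $Y=|v|^{1/2}$ and $\tilde d=\epsilon d\,{\rm sgn}\,u$, we
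find
\begin{equation}
G=\frac{\tilde d}{4}\,\big(Q^{-4}-P^{-4}\big)\quad(uv>0),\qquad
G=8\tilde d\;{\rm Im}\,Z^{-4}\quad(uv<0).
\end{equation}
These have the forms (a) and (b). A trajectory that crosses $uv=0$ is continued
by matching $\xi$, $\eta$ and their velocities. This solves all the models of
Theorem 1.

\section{Completeness of the List}

Suppose that (\ref{master}) has a nonzero solution. The equation is linear, so
we may allow $A$ and $B$ to be complex. Powers are defined by $x^p=e^{p\xi}$
and $y^q=e^{q\eta}$. The reflection $z\to-z$ exchanges $(x,A)$ with $(y,B)$,
and we use it freely. We will often need
\begin{equation}\label{mono}
D_{x^\alpha}\,x^p=(2p+\alpha)(p+\alpha)\,x^{p+\alpha}.
\end{equation}
We call a nonzero solution \emph{homogeneous} if it has the form
$(ax^\alpha,by^\alpha)$. By (\ref{mono}), such a solution exists whenever
\begin{equation}\label{product}
F=f(\xi)\,y^q\qquad\text{or}\qquad F=x^p\,g(\eta),
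\end{equation}
namely $(0,y^{-q})$ or $(x^{-p},0)$.

\medskip
\noindent{\bf Step 1. Homogeneous solutions give I--V.}
For a homogeneous pair, $F_1$ and $F_2$ contribute different powers of $e^\tau$
to (\ref{master}), so each satisfies it separately. The result is a linear
ordinary differential equation of order at most two for $U_k$. For a single
function it is the equation solved in \cite{SS}. With $s=-\alpha/2$ and
$\nu_k=k/s-2$, its solutions are as follows.

(i) Let $\alpha ab\neq0$, and put $X=x^s/\sqrt a$, $Y=y^s/\sqrt b$. For any
function $G$ we have $(D_A-D_B)(XYG)=2s^2XY(G_{XX}-G_{YY})$. Hence
\begin{equation}\label{typei}
F_k=XY\big[c_+(X+Y)^{\nu_k}+c_-(X-Y)^{\nu_k}\big].
\end{equation}
If $\nu_k=0$, the bracket is $c_++c_-\ln[(X+Y)/(X-Y)]$.

(ii) Let $b=0$. For $\alpha\neq0$, $F_k$ is a combination of the monomials
$x^py^{k-p}$ with $p\in\{s,2s\}$. For $\alpha=0$ it is a combination of $y^k$
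and $zy^k$. The case $a=0$ is the reflection of this one.

(iii) Let $\alpha=0$ and $ab\neq0$. Then $F_k$ is a combination of the
monomials $x^py^q$ with $p+q=k$ and $ap^2=bq^2$. These equal
$e^{k(\tau+\gamma z)}$, where $a(1+\gamma)^2=b(1-\gamma)^2$.

Since $F$ is real, the conjugate pair is also a solution. This forces $\alpha$
to be real. Indeed, for non-real $\alpha$ a nonzero $F_k$ of type (i) would
have a branch point of exponent $\nu_k$, while the conjugate formula allows
only the exponent $\bar\nu_k$. In case (ii) the sets $\{s,2s\}$ and
$\{\bar s,2\bar s\}$ would be disjoint. Taking a real or imaginary part, we may
then assume that $a$ and $b$ are real.

In case (i), a shift of $z$ and an overall factor give $a=1$, $b=\pm1$, which
are I and II. Case (ii) gives III and III$_0$. In case (iii) with $a\neq b$ the
two roots $\gamma$ are reciprocal, and we get IV for $ab>0$ and V for $ab<0$.
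If $a=b$, both $U_k$ are constant, which is included in III with $s=1/2$.

\emph{In the rest of this section we assume that there is no homogeneous
solution.} In particular $F$ does not have the form (\ref{product}).

\medskip
\noindent{\bf Step 2. Some solution is a finite sum of powers.}
Divide (\ref{master}) by $F$ and differentiate with respect to $\xi$ or $\eta$.
This expresses $A'''$ and $B'''$ linearly through
$\Psi=(A,A',A'',B,B',B'')$. The coefficients are polynomials in the ratios of
derivatives of $F$ to $F$. On a line $z={\rm const}$ we therefore have a linear
system
\begin{equation}\label{system}
\frac{d\Psi}{d\tau}={\cal P}(e^\tau)\,\Psi ,
\end{equation}
where ${\cal P}$ is rational. It follows that $A$ and $B$ are analytic, and
that the germs of solutions at a point form a finite-dimensional space
${\cal K}$.

If one $U_k$ vanished identically, $(A,B)\mapsto(A',B')$ would preserve
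${\cal K}$, and an eigenvector would be homogeneous. We may thus work near a
value $z_0$ at which $U_1U_2\neq0$. There ${\cal P}$ is finite at
$e^\tau=0,\infty$. Its only possible pole is the zero of $F$, at which
\[
x=x_0(z)\equiv-e^{z}U_1/U_2,\qquad y=y_0(z)\equiv-e^{-z}U_1/U_2 .
\]

We claim that $A$ and $B$ are entire. Suppose that $A$ is not, and let $\xi_*$
be a singular point on the circle of convergence of its Taylor series. By
(\ref{system}), $e^{\xi_*}=x_0(z)$ for every $z$ near $z_0$. So $x_0$ is
constant and $F=(x-x_0)\,y\,U_2(z)$. Then $y_0=x_0e^{-2z}$ is not constant, and
the same argument shows that $B$ is entire. Now write (\ref{master}) as
\[
\partial_\xi\big(F^{-1}\partial_\xi(AF^2)\big)=D_BF .
\]
For $\eta$ near $\xi_*-2z_0$ the right side is holomorphic at $\xi_*$, where
$F$ has a simple zero. Two integrations give $A=h(\eta)/F^2$ plus a function
holomorphic at $\xi_*$, and $h\neq0$ because $A$ is singular. The ratio of the
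two polar coefficients of $A$ is
\[
-F_{\xi\xi}/F_\xi\,\big|_{\xi_*}=-1-U_2'/U_2 ,
\]
and it cannot depend on $\eta$. Hence $U_2$ is an exponential and $F$ has the
form (\ref{product}). This contradiction proves the claim.

The shift $\tau\to\tau+2\pi i$ leaves $F$ unchanged, so it now acts invertibly
on ${\cal K}$. Take an eigenvector, with eigenvalue $e^{2\pi im}$. Then
$x^{-m}A$ and $y^{-m}B$ are single-valued and holomorphic for $x,y\neq0$. As
${\cal P}$ is bounded near $0$ and $\infty$, Gronwall's inequality shows that
they grow at most like powers there. They are therefore Laurent polynomials,
and we have a solution
\begin{equation}\label{sum}
(A,B)=\sum_\alpha(a_\alpha x^\alpha,\,b_\alpha y^\alpha),\qquad
\alpha=\alpha_-,\ \alpha_-+1,\ \dots,\ \alpha_+=\alpha_-+N .
\end{equation}
Choose one with $N$ least. By assumption $N\geq1$. Put
$L_\alpha=a_\alpha D_{x^\alpha}-b_\alpha D_{y^\alpha}$. Collecting powers of
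$e^\tau$ in (\ref{master}) gives
\begin{equation}\label{chain}
L_{\alpha_-}F_1=0,\qquad L_{\alpha_+}F_2=0,\qquad
L_\alpha F_2=-L_{\alpha+1}F_1\neq0\quad(\alpha\neq\alpha_+).
\end{equation}
The last expression is nonzero because otherwise the sum could be truncated at
$\alpha$. In particular $(a_\alpha,b_\alpha)\neq(0,0)$ for every $\alpha$ in
(\ref{sum}). By the first two equations, $F_1$ and $F_2$ each have one of the
forms (i)--(iii), with $\alpha=\alpha_-$ and $\alpha=\alpha_+$ respectively.

\medskip
\noindent{\bf Step 3. If $U_1$ or $U_2$ is not entire, the model is VII or VIII.}
Continue both functions to a complex point $z_*$ at which at least one is
singular, and put $\zeta=z-z_*$. By (\ref{typei}), a singular part is either
$\zeta^{\nu}$ times a nonvanishing holomorphic function, with
$\nu\neq0,1,2,\dots$, or a multiple of $\ln\zeta$, which we count as $\nu=0$.
Take an exponent $\nu$ of least real part. The leading coefficient of the
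corresponding singularity of $F$ is $g(\tau)=g_1e^\tau+g_2e^{2\tau}\neq0$. We
have
\[
D_A-D_B=\tfrac12(A-B)\,\partial_z^2
+\big[(A+B)\partial_\tau+\tfrac32(A'+B')\big]\partial_z
+\text{terms without }\partial_z .
\]
The order $\zeta^{\nu-2}$ of (\ref{master}) gives
\begin{equation}\label{char}
A(\tau+z_*)=B(\tau-z_*)\equiv{\cal A}(\tau).
\end{equation}
Then $A-B=2{\cal A}'\zeta+O(\zeta^2)$, and the order $\zeta^{\nu-1}$ gives
\begin{equation}\label{transport}
(\nu+2){\cal A}'g+2{\cal A}g'=0,\qquad\text{so}\qquad
{\cal A}\propto g^{-2/(\nu+2)} .
\end{equation}
Here $\nu+2=k/s\neq0$. The function ${\cal A}$ is entire and is a sum of
$N+1\geq2$ exponentials. Hence $g_1g_2\neq0$, and $-2/(\nu+2)$ is a positive
integer, which must equal $N$. It follows that $\alpha_-=N$, $\alpha_+=2N$ and
$\nu=-2-2/N$. Eq.\ (\ref{typei}) now reads
\[
U_2=c_+\cosh^\nu N\zeta+c_-\sinh^\nu N\zeta,\qquad
U_1=d_+\cosh^\nu\frac{N\zeta}2+d_-\sinh^\nu\frac{N\zeta}2 ,
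\]
with $c_-d_-\neq0$.

Condition (\ref{char}) says that $a_\alpha e^{2\alpha z_*}=b_\alpha$, and it
holds at every singular point. Comparing two consecutive values of $\alpha$
shows that all singular points have $\zeta\in i\pi\mathbb Z$. Since $U_2$ is
singular at $\zeta=i\pi/N$, we get $N=1$ and $\nu=-4$. Regularity at
$\zeta=i\pi/2$ gives $c_+=0$.

At $\zeta=i\pi$ the function ${\cal A}(\tau)$ is replaced by
${\cal A}(\tau+i\pi)$, so by (\ref{transport}) the ratio $g_1/g_2$ changes
sign. This gives $d_+=-d_-$, and therefore
\[
U_2\propto\frac1{\sinh^4\zeta},\qquad
U_1\propto\frac{\cosh\zeta}{\sinh^4\zeta}.
\]
The poles of the real function $U_2$ are symmetric under conjugation, so
${\rm Im}\,z_*\in\frac\pi2\mathbb Z$. The two possibilities are VII and VIII.

\medskip
\noindent{\bf Step 4. If $U_1$ and $U_2$ are entire, the model is VI.}
In (\ref{typei}) the exponent must now be a non-negative integer, with no
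logarithm. The term $zy^k$ of case (ii) is also absent. If it occurred, the
coefficient of $z$ in (\ref{master}) would give $A''y^k=D_By^k$. Then
$(a_\alpha,b_\alpha)=(0,0)$ unless $\alpha\in\{0,-k,-2k\}$. But for $k=1$ we
have $\alpha_-=0$, so $\alpha=1$ occurs in (\ref{sum}). For $k=2$ we have
$\alpha_+=0$, so $\alpha=-1$ occurs.

Thus $F_k$ is a finite sum of monomials $x^py^q$ with $p+q=k$. Let $S_k$ be the
nonempty set of its exponents $(p,q)$, and let $S=S_1\cup S_2$. The exponents
may be complex. In this step we order $\mathbb C$ by real part and then by
imaginary part, an order compatible with addition.

Suppose that the largest exponent $\alpha$ of $A$ is positive. The highest
power of $x$ in (\ref{master}) then comes from $D_A$ alone. By (\ref{mono}),
\begin{equation}\label{top}
\max_Sp\in\{-\alpha/2,-\alpha\},\qquad\text{so } p<0\text{ on }S .
\end{equation}
Similarly, if the smallest exponent $\alpha$ of $A$ is negative,
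\begin{equation}\label{bottom}
\min_Sp\in\{-\alpha/2,-\alpha\},\qquad\text{so } p>0\text{ on }S .
\end{equation}
The same holds for $B$ and $q$. Hence neither $A$ nor $B$ has exponents of both
signs. Since $p+q>0$, they cannot both have a positive exponent. Up to
reflection, three cases remain.

\medskip
\noindent{\it Case 1: $B=b$ is constant.} Write $F=\sum_qf_q(\xi)y^q$, and call
the nonzero $f_q$ the rows. Each row is a combination of $x^{2-q}$ and
$x^{1-q}$, and satisfies $D_Af_q=2bq^2f_q$. Some row has two terms, since
otherwise $F_2$ would solve (\ref{master}) by itself, contrary to
(\ref{chain}). There is a second row because (\ref{product}) is excluded. These
two rows are linearly independent.

If $b=0$, their Wronskian is a nonzero multiple of $A^{-3/2}$. This is
impossible, since the rows are entire and $A$, which has at least two terms,
has zeros.

If $b\neq0$, the exponents in (\ref{sum}) are $0,1,\dots,N$ or
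$0,-1,\dots,-N$. Below, upper signs refer to the first alternative. By
(\ref{mono}), one end of each row has exponent $\mp w$ with $w\in\{N/2,N\}$.
The exponent $p$ at the other end satisfies $a_0p^2=bq^2$. It equals
$\mp(1+w)$ for a row with two terms and $\mp w$ for a row with one. In the
latter case $w\in\{1/2,1\}$, because $a_{\pm1}\neq0$. The ratio $|q/p|$ must be
the same for all rows, and its possible values are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{exponents in (\ref{sum})} & \text{two terms} & \text{one term}\\ \hline
0,1,\dots,N & (2+w)/(1+w)<2 & (k+w)/w\geq2\\
0,-1,\dots,-N & |1-w|/(1+w)<1 & (k-w)/w\in\{0,1,3\}
\end{array}
\]
A row with two terms can match a row with one term only if both have $q=0$,
and then they are not distinct. Two distinct rows with two terms have $w=N/2$
and $w=N$. In the first line their ratios differ. In the second, equality
requires $N^2=2$. So Case 1 does not occur.

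\medskip
\noindent{\it Case 2: $A$ has a positive exponent and $B$ a negative one.}
Then $p<0$ and $q>1$ on $S$. Also $a_\alpha=0$ for $\alpha<0$, and
$b_\alpha=0$ for $\alpha>0$. By (\ref{bottom}) applied to $B$,
$\alpha_-<-1$. Let $\alpha$ be the largest negative exponent in (\ref{sum}), so
that $-1\leq\alpha<0$. Both $\alpha-1$ and $\alpha+1$ occur in (\ref{sum}).

As $q>1$, the operator $L_\alpha$ annihilates no monomial of $F$. Comparing
exponents in $L_\alpha F_2=-L_{\alpha+1}F_1$ and in
$L_\alpha F_1=-L_{\alpha-1}F_2$ gives
\[
(p,q)\in S_2\ \Rightarrow\ (p-\alpha-1,\,q+\alpha)\in S_1,\qquad
(p,q)\in S_1\ \Rightarrow\ (p,\,q+1)\in S_2 .
\]
The finite set $S_2$ is thus mapped into itself by translation through
$(-\alpha-1,\alpha+1)$. Hence $\alpha=-1$ and $S_2=S_1+(0,1)$.

Since (\ref{product}) is excluded, $S_1$ has more than one element. By (ii) for
$F_1$, its elements are $(1-q,q)$ and $(1-2q,2q)$ for some $q$. By (ii) for
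$F_2$, one of $1-q$ and $1-2q$ is twice the other. This forces $q=1/3$,
contrary to $q>1$. So Case 2 does not occur.

\medskip
\noindent{\it Case 3: both $A$ and $B$ have a negative exponent.}
Then $p,q>0$ on $S$, so $p,q<1$ on $S_1$. Also $\alpha_+\leq0$ and
$\alpha_-\leq-1$. We may assume $a_{\alpha_-}\neq0$. Eq.\ (\ref{bottom}) gives
$\min_Sp=-\alpha_-/2<1$. Thus $N=1$, and we can write
\[
\alpha_+=-2s,\qquad \alpha_-=-1-2s,\qquad 0\leq s<\tfrac12,\qquad
p\geq\tfrac12+s\ \text{ on }S .
\]
If $b_{\alpha_-}\neq0$, then likewise $q\geq\frac12+s$ on $S$. Applied to
$S_1$, this forces $s=0$ and $p=q=\frac12$. If $b_{\alpha_-}=0$, then (ii) and
$p<1$ give $p=\frac12+s$ on $S_1$. In either case
\[
F_1\propto x^{1/2+s}\,y^{1/2-s}.
\]

Suppose that $s=0$. Then $L_{-1}F_2=-L_0F_1$ is a nonzero multiple of
$(xy)^{1/2}$, so $S_2$ contains $(\frac32,\frac12)$ or $(\frac12,\frac32)$.
Since $a_0p^2=b_0q^2$ and $p,q>0$ on $S_2$, it contains nothing else. Then $F$
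has the excluded form (\ref{product}).

Therefore $s>0$, $b_{\alpha_-}=0$ and $b_{\alpha_+}\neq0$. If
$a_{\alpha_+}\neq0$, then $F_2$ has the form (\ref{typei}). The bracket there
is a nonzero polynomial that is not divisible by $X^2$. So $S_2$ would contain
a point with $p\leq2s<\frac12+s$, which is impossible. Hence $a_{\alpha_+}=0$,
and (ii) gives $q\in\{s,2s\}$ on $S_2$.

On $S_2$ we now have $p\geq2-2s>1+2s$, so $L_{\alpha_-}$ annihilates no
monomial of $F_2$. It also leaves $q$ unchanged. But
$L_{\alpha_-}F_2=-L_{\alpha_+}F_1$ is a single monomial with $q=\frac12-3s$.
Thus $F_2$ is a single monomial and $\frac12-3s\in\{s,2s\}$.

If $s=1/10$, then $F=c\,x^{9/5}y^{1/5}+d\,x^{3/5}y^{2/5}$. This has the
homogeneous solution $(0,y^{-2/5})$ and is excluded. If $s=1/8$, we obtain
model VI. This completes the proof of Theorem 1. \hfill$\square$

\medskip
\noindent{\bf Remark: 4} Models VI--VIII do not belong to I--V. In VII and
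VIII both functions have fourth-order poles, whereas $\nu_1\neq\nu_2$ in
(\ref{typei}). In VI the two values of $p$ differ by a factor of three, as do
the two values of $q$, and the ratios $|p/q|$ are unequal. By (\ref{mono}), no
homogeneous pair annihilates both monomials.

\section{A Constant Potential}

We now return to the setting of \cite{BD} and take $V=-\Lambda\neq0$, with
$n\neq0$. The exceptional models are ruled out, so a quadratic integral
requires a homogeneous solution. Since $F_2\propto xy$, Eq.\ (\ref{mono}) gives
$(2+\alpha)(1+\alpha)(ax^\alpha-by^\alpha)=0$. Thus $\alpha=-2$, $\alpha=-1$,
or $\alpha=0$ with $a=b$. Step 1 then yields the following.

\medskip
\noindent{\bf Corollary.} {\it For a nonzero constant potential, an integral
of degree at most two exists if and only if
\begin{equation}\label{masses}
M=\frac{c\,e^{z}+d\,e^{-z}}{a\,e^{2z}+b\,e^{-2z}}
\qquad\text{or}\qquad
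M=c+d\int\frac{dz}{a\,e^{z}+b\,e^{-z}}
\end{equation}
for real constants with $(a,b)\neq(0,0)$.}

\medskip
Both classes contain non-constant masses that are smooth, bounded and positive.
Examples are $m_0/\cosh z$ and $m_0+m_1\arctan e^z$ with $m_0,m_1>0$.

We work out $M=m_0/\cosh z$ for $\Lambda,n>0$. This is family I with $s=1$.
Here $P=R^3\cosh z$, $Q=R^3\sinh z$, $d\lambda=R^3dt$ and
$G=3\kappa(\Lambda+nm_0/P)$. Eqs.\ (\ref{qa}) become $Q_\lambda^2=E$ and
$P_\lambda^2=E+G$. Writing $E=3\kappa\Lambda\beta^2/(1-\beta^2)$, we obtain all
expanding solutions:
\begin{align}
R^3\cosh z&=\frac{(1-\beta^2)\,nm_0}{\Lambda}\,\sinh^2\vartheta,\nonumber\\
R^3\sinh z&=\frac{(1-\beta^2)\,nm_0}{\Lambda}\,
\big[\beta(\sinh\vartheta\cosh\vartheta-\vartheta)+\beta_1\big],\label{sech}\\
dt&=t_\Lambda\sqrt{1-\beta^2}\,\cosh z\;d\vartheta,\qquad
t_\Lambda=2/\sqrt{3\kappa\Lambda}.\nonumber
\end{align}
The constants $\beta\in(-1,1)$ and $\beta_1$ are arbitrary, as is the origin of
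time. The parameter $\vartheta>0$ runs from the value where $P=|Q|$ to
infinity.

For $\beta=\beta_1=0$ we recover the flat $\Lambda$CDM law
$R\propto\sinh^{2/3}(t/t_\Lambda)$. For every choice of the constants, as
$t\to\infty$,
\begin{equation}
\tanh z\to\beta,\qquad M\to m_0\sqrt{1-\beta^2},\qquad
H\to\sqrt{\kappa\Lambda/3}.
\end{equation}
The fermion energy density is positive at all times. In the solution of
\cite{BD} with $\Lambda>0$, by contrast, it is negative at late times.

For a constant potential we can also restrict integrals of higher degree.

\medskip
\noindent{\bf Theorem 2.} {\it Let $V$ be a nonzero constant and $n\neq0$. Let
$M$ extend holomorphically to a connected complex domain containing a point
$\phi_c$ with $M'(\phi_c)=0$ and $M(\phi_c)\neq0$. If Eqs.\ (\ref{frw}) have an
integral of any degree, then
\begin{equation}\label{ell}
\mu\equiv-\frac{4}{3\kappa}\,\frac{M''(\phi_c)}{M(\phi_c)}=\ell(\ell+1)
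\qquad\text{for some integer }\ell\geq0 .
\end{equation}}

With $X=x$ and $Y=y$, Eqs.\ (\ref{eomG}) describe motion in a homogeneous
potential of degree $-1$. Condition (\ref{ell}) agrees with the known condition
for a meromorphic integral in such a potential \cite{MR}; see \cite{MPSS} for
related cosmological applications. Our integrals are only local, so we must
first prove that they extend. We then use Ziglin's monodromy argument \cite{Z}.

\medskip
\noindent{\it Proof.} By Remark 2 and the constraint, we may take the integral
in the form
\[
I=\sum_{j=0}^{r}A_j\,\eta_\sigma^{2j}+\sum_{j=1}^{r}B_j\,\xi_\sigma^{2j}.
\]
Multiplying its terms by powers of $\xi_\sigma\eta_\sigma/F$ turns $I$ into a
Killing tensor of rank $2r$ of $F\,d\xi\,d\eta$. Killing tensors of a given
rank correspond one-to-one to parallel sections of a connection on a bundle of
finite rank, built from the metric, its curvature and the derivatives of the
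curvature \cite{HTY}. Hence they form a finite-dimensional space. They also
continue holomorphically along every complex path on which $F$ is holomorphic
and nonzero. We continue $I$ to a point of the complex line $z=z_c$ that
corresponds to $\phi_c$.

We claim that $I$ also extends through the zeros of $F$ on this line. At such a
zero, $F_\xi=F_\eta=F_2/2\neq0$. So in a small bidisc around it, the curve
$F=0$ meets each coordinate line at most once. Conservation of $I$ gives
\[
\partial_\eta A_j=-F\,\partial_\xi A_{j+1}-(2j+2)F_\xi A_{j+1},\qquad
A_{r+1}=0 .
\]
Suppose that $A_{j+1}$ extends holomorphically to the bidisc. Then $A_j$ is a
function holomorphic there plus a germ $a(\xi)$. Every path in the $\xi$-disc
lifts to a path in the bidisc that avoids $F=0$. So $a$ continues along every
such path and is holomorphic in the disc. Downward induction on $j$, and the
same argument for the $B_j$, prove the claim.

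The line $z=z_c$ is simply connected, so $I$ is holomorphic along all of it.
Let $\Gamma$ be the solution $z=z_c$, $\tau_\sigma^2=F$. Subtracting a
constant, we may assume that $I$ vanishes on $\Gamma$. The shift
$\tau\to\tau+2\pi i$ acts on the finite-dimensional space of such integrals,
and we replace $I$ by an eigenvector.

Put $\delta=z-z_c$. Near a point of $\Gamma$ with $\tau_\sigma\neq0$, the
variables $(\tau,\delta,\delta_\sigma)$ are coordinates on the constraint
surface. Let $J$ be the lowest nonzero homogeneous part of $I$ in
$(\delta,\delta_\sigma)$. It has positive degree, and it is conserved by the
linearized equation $\delta_{\sigma\sigma}=-\frac12e^\tau U_1''(z_c)\,\delta$.

On $\Gamma$ define $\rho=\tau_\sigma e^{-\tau}/\sqrt{U_2}$. Then
\[
e^\tau=\frac{U_1(z_c)}{U_2\,(\rho^2-1)},\qquad
\rho_\sigma=-\frac{U_1(z_c)}{2\sqrt{U_2}},
\]
and the linearized equation becomes
\begin{equation}\label{var}
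(\rho^2-1)\,\delta_{\rho\rho}=\mu\,\delta .
\end{equation}
Along a loop in the $\rho$-plane that avoids $0$ and $\pm1$, the velocity
$\tau_\sigma$ returns to its value and $\tau$ changes by a multiple of
$2\pi i$. So $J$ is multiplied by a nonzero constant. Regard $J$ as a binary
form on the solution space of (\ref{var}). It vanishes on a finite nonempty set
of lines, and the monodromy permutes these lines.

If $\mu=0$, Eq.\ (\ref{ell}) holds. Otherwise the exponents of (\ref{var}) at
$\rho=\pm1$ are $0$ and $1$, and any solution holomorphic at either point
vanishes there. Both local monodromies are therefore unipotent and nontrivial.
The only line with a finite orbit under such a map is its fixed line. Hence the
two fixed lines coincide, and one nonzero solution is holomorphic at both
points. This solution is entire. It is a polynomial, because infinity is a
regular singular point. If its degree is $\ell+1$, the leading term of
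(\ref{var}) gives $\mu=\ell(\ell+1)$. \hfill$\square$

\medskip
A positive nondegenerate minimum of $M$ has $\mu<0$, so it excludes integrals
of every degree. As a check, $M=m_0/\cosh z$ has $\mu=2$ at $z=0$, in agreement
with (\ref{sech}).

The ansatz $R\propto e^{\alpha_0\phi}$ of \cite{BD} leads, for either sign of
$V$, to
\begin{equation}
M=c\,e^{\gamma z}+d\,e^{-z/\gamma},\qquad \gamma=\alpha_0\sqrt{6/\kappa},
\end{equation}
with $c\neq0$ and $d\propto6\alpha_0^2-\kappa$. If $d\neq0$, this function has
a critical point, possibly complex, at which $d^2M/dz^2=M\neq0$. Then $\mu=-2$,
and there is no integral of any degree. If $6\alpha_0^2=\kappa$, then
$M\propto e^{\pm z}$, which is in (\ref{masses}). So the model of \cite{BD} has
a polynomial integral exactly when $6\alpha_0^2=\kappa$.

\section{Conclusions}

We have found every analytic potential and mass function for which the flat
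Robertson-Walker equations of the Einstein-Majorana fermion-scalar system have
an integral of degree at most two. Each of these models has been solved for
arbitrary initial data. With a cosmological constant, only the two classes of
masses in (\ref{masses}) remain. One example has the explicit general solution
(\ref{sech}), which contains $\Lambda$CDM and has positive fermion energy
density throughout. The particular solution of Balantekin and Dereli, apart
from one parameter value, belongs to a model with no polynomial integral. A
classification of integrals of degree three and higher remains open.

\end{document}
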